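\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setenumerate[1]{label=\textup{(\alph*)}}
\renewcommand{\k}{\Bbbk}
\renewcommand{\L}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\tR}{\widetilde R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\dinv}{\mathtt{dinv}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\init}{in}
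\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\defn}{\textbf}

\begin{document}
\title[A short proof of the paving of Quot schemes]
{A short proof of the affine paving of Quot schemes on torus knot singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coprime $a$ and $b$, Huang, Jiang and Oblomkov showed that the variety of
$\k[\![T^a,T^b]\!]$-submodules of a given codimension in $\k[\![T]\!]^n$ has an
affine paving, and they computed its motive. Both results rest on their theorem
that the Bia{\l}ynicki-Birula strata of the extension fiber are affine bundles
over iterated Grassmannian bundles. We give a short, self-contained proof of all
three statements over any field. A submodule is treated as a lattice over
$\k[\![T^a]\!]$. Stability under $T^b$ is then a triangular system of equations,
and a geometric series with $a$ terms shows that the linear part of this system
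is surjective. The proof uses no syzygies, no cohomological vanishing and no
Bia{\l}ynicki-Birula theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\k$, coprime positive integers $a,b$, and a rank $n\geq1$ (the case
$n=0$ is trivial). Put
\[
 R=\k[\![T^a,T^b]\!],\qquad \tR=\k[\![T]\!],\qquad M=\tR^n .
\]
The subject of this paper is the reduced \defn{punctual Quot scheme}
\[
 \Quot_m=\{L\subseteq M: L\text{ is an $R$-submodule and }\dim_\k M/L=m\},
\]
together with the \defn{extension fiber} $E_m=\{L\in\Quot_m:\tR L=M\}$.

An \defn{affine paving} of a variety is a finite partition into locally closed
subvarieties isomorphic to affine spaces. We call a finite partition
\defn{filtrable} if its pieces can be listed so that the union of the first $i$
of them is closed for every $i$. The next two theorems are due to Huang, Jiang
and Oblomkov \cite[Theorems~1.1 and~1.2]{HJO}, apart from filtrability, which
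our proof gives at no cost.

\begin{theorem}\label{thm:paving}
For every $m\geq0$, the variety $\Quot_m$ has a filtrable affine paving.
\end{theorem}

\begin{theorem}\label{thm:motive}
Let $\delta=(a-1)(b-1)/2$, let $\L$ be the class of the affine line, and let
$N_{a,b;n}$ be as in \eqref{eq:N}. Then in $K_0(\mathrm{Var}_\k)[\![t]\!]$,
\[
 \sum_{m\geq0}[\Quot_m]\,t^m
 =\frac{\L^{n^2\delta}\,t^{n\delta}\,N_{a,b;n}(\L^{-1},t^{-1})}
       {(1-t)(1-\L t)\cdots(1-\L^{n-1}t)} .
\]
The numerator, once expanded, is a polynomial in $\L$ and $t$.
\end{theorem}

Behind both lies the main theorem of that paper, \cite[Theorem~6.12]{HJO}, which
describes the Bia{\l}ynicki-Birula strata of $E_m$. It is stated in full as
Theorem~\ref{thm:bb} below. Our purpose is to prove these three theorems using
only linear algebra. Their applications to counting finite $R$-modules
\cite[\S8]{HJO} are not repeated here. The Rogers--Ramanujan identities for
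these counts were later proved by Huang, Lau and Ono \cite{HLO}, and Quot series
of general plane branches are studied in \cite{branches}.

The proof in \cite{HJO} starts from all $\k$-subspaces with given initial terms
and imposes stability under both $T^a$ and $T^b$. The resulting equations are
not independent, so there is a possible obstruction in each degree. To remove
it, the authors verify a cocycle condition, identify a Koszul complex with a
cochain complex of representations of a grid poset, and prove an acyclicity
theorem for such representations.

We start instead from $\k[\![T^a]\!]$-submodules. These are free, so they can be
parametrized without equations. Only stability under $T^b$ remains, and the
linear parts of its equations are independent by the explicit formula
\eqref{eq:theta}. This one formula replaces the three steps just listed. The
same argument, run for a finer grading, produces the cells directly, in place of
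the second Bia{\l}ynicki-Birula decomposition sketched in
\cite[Remark~6.13]{HJO}. The combinatorics also becomes shorter: a telescoping
product and a count of multiples of $b$ replace the computations with M\"obius
functions and Laurent series.

Several of the ingredients are old. Viewing modules as lattices stable under one
operator, and solving the stability condition degree by degree, is the method of
Lusztig and Smelt \cite{LS} and of Goresky, Kottwitz and MacPherson \cite{GKM}
for affine Springer fibers of regular semisimple elements. Our operator has
characteristic polynomial $(Y^a-T^{ab})^n$, so it is not regular semisimple for
$n>1$, and the surjectivity on which the method depends fails for general
lattices (Remark~\ref{rmk:fail}). The point of this paper is that it holds on
$E_m$, for an elementary reason. Piontkowski \cite{Pi} obtained affine cells in
rank one by means of syzygies. Cherednik and Philipp \cite{CP}, who call the
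points of $E_m$ standard modules, extended his cells to all ranks and showed
that they are affine spaces for torus knots; see also the account in \cite{Ch}.
The cells in Corollary~\ref{cor:cells} are of this kind, and we claim no novelty
for them. Finally, the Grassmannian tower in Section~\ref{sec:flag} is the one
in \cite[\S5]{HJO}, and the reduction from $\Quot_m$ to $E_m$ follows \cite{HJ}
and \cite[\S7]{HJO}. We prove both again, so that no result of these papers is
assumed.

\section{Definitions and notation}

Throughout, $\N=\{0,1,\dots\}$ and
\[
 x=T^a,\qquad y=T^b,\qquad A=\k[\![x]\!],\qquad \cM=\k(\!(T)\!)^n .
\]
Thus $R=A[y]$ and $A^n\subseteq M\subseteq\cM$. The standard basis of $\k^n$ is
$\be_1,\dots,\be_n$.

\subsection{Gaps}
Let $\Gamma=a\N+b\N$ and $G=\N\setminus\Gamma$. Each integer is uniquely of the
form $jb-ia$ with $0\leq j<a$ and $i\in\Z$, and it lies in $\Gamma$ exactly when
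$i\leq0$. Hence
\begin{equation}\label{eq:gaps}
 G=\{jb-ia>0: 0<j<a,\ i>0\},\qquad
 \Gamma\setminus(\Gamma+a)=\{0,b,\dots,(a-1)b\}.
\end{equation}
The elements of $G$ are the \defn{gaps}. There are $\delta$ of them, and none
exceeds $f=ab-a-b$.

We always extend a vector $\bn=(n_d)\in\Z^G$ by $n_d=0$ for $d<0$ and $n_d=n$
for $d\in\Gamma$. It is \defn{admissible} if $n_d\leq n_{d+a}$ and
$n_d\leq n_{d+b}$ for all $d\in\Z$. Write $(q)_s=(1-q)\cdots(1-q^s)$ and
$K=\one_{[0,b)}-\one_{[a,a+b)}$. For admissible $\bn$, put
$|\bn|=\sum_{d\in G}n_d$ and
\begin{gather*}
 \dinv(\bn)=\sum_{d,e\in G}K(e-d)\,n_dn_e,\qquad
 B(\bn;n)=\sum_{d\in\Z,\ e\in G}K(e-d-1)\,n_d(n-n_e),\\
 \qbinom{n}{\bn}_{q;G}=\frac{(q)_n}{(q)_{n-n_f}}
 \prod_{d\in G}\frac{(q)_{n_d-n_{d-a-b}}}{(q)_{n_d-n_{d-a}}(q)_{n_d-n_{d-b}}}.
\end{gather*}
These agree with the definitions in \cite{HJO}, as do
\begin{equation}\label{eq:N}
 N_{a,b;n}(q,t)=\sum_{\bn\text{ admissible}}
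 \qbinom{n}{\bn}_{q;G}\,q^{\dinv(\bn)}\,t^{|\bn|}
\end{equation}
and the \defn{gap flag variety}
\[
 \Fl_G(\bn;n)=\{(V_d)_{d\in G}: V_d\subseteq\k^n,\ \dim V_d=n_d,\
 V_d\subseteq V_e\text{ whenever }e-d\in\Gamma\}.
\]

\subsection{Varieties of submodules}
Varieties and their subvarieties are reduced. We describe them by their points
over $\overline\k$ without changing notation; every construction below is
defined over $\k$. An $A$-submodule of $M$ of codimension at most $m$ contains
$x^mM$. We regard it as a subspace of the finite-dimensional space $M/x^mM$, so
that $\Quot_m$ is closed in a Grassmannian. We use two standard facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} On a variety, the kernel and image of a map of vector bundles of
constant rank are subbundles. So sums, intersections, images and preimages of
algebraically varying subspaces vary algebraically, provided that their
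dimensions are constant.
\item\label{F2} The common level sets of finitely many upper semicontinuous
$\N$-valued functions are locally closed. They form a filtrable partition: list
them by decreasing sum of the functions.
\end{enumerate}

\subsection{Two gradings}
We grade the monomials of $\cM$ in one of two ways:
\[
 \deg(T^d\be_i)=d\quad\text{(\defn{coarse})},\qquad
 \deg(T^d\be_i)=d+\frac{i-1}{n}\quad\text{(\defn{fine})}.
\]
In either case, $\cM_d$ is the span of the monomials of degree $d$, we set
$M_d=M\cap\cM_d$, and $M_{\geq d}$ consists of the elements of $M$ with no term
of degree less than $d$. Note that $M$ consists of the series with no term of
negative degree, and that $TM=M_{\geq1}$. An \defn{operator of degree $r$} is a
$\k(\!(x)\!)$-linear endomorphism of $\cM$ sending each $\cM_d$ into
$\cM_{d+r}$. It preserves $M$ if $r\geq0$.

\section{Main ingredients}

The group $\Gm$ acts on $M$ by $\sigma_\lambda v(T)=v(\lambda T)$, and hence on
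$E_m$. Following \cite{HJO}, an \defn{affine bundle} means a Zariski-locally
trivial fibration with an affine space as fiber.

\begin{theorem}[{\cite[Theorem~6.12]{HJO}}]\label{thm:bb}
Let $m\geq0$.
\begin{enumerate}
\item The fixed locus $E_m^{\Gm}$ has one connected component $F_\bn$ for each
admissible $\bn$ with $n\delta-|\bn|=m$, and $F_\bn\simeq\Fl_G(\bn;n)$.
\item Each $F_\bn$ is an iterated Grassmannian bundle over a point, so it is
smooth and projective. It has class $\qbinom{n}{\bn}_{\L;G}$ and an affine
paving.
\item The sets $X_\bn=\{L\in E_m:\lim_{\lambda\to0}\sigma_\lambda L\in F_\bn\}$
are locally closed and partition $E_m$. The limit map $X_\bn\to F_\bn$ is an
affine bundle of rank $B(\bn;n)$.
\end{enumerate}
\end{theorem}

There are two ingredients. The first says that, on $M$ and modulo $A^n$, every
operator of degree at least $b$ is a commutator with $y$.

\begin{proposition}\label{prop:comm}
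Fix either grading and let $r\geq0$. For every operator $\psi$ of degree $r+b$
there is an operator $\theta$ of degree $r$ such that
\[
 (\theta y-y\theta-\psi)(M)\subseteq A^n .
\]
\end{proposition}

The error term will do no harm, because the points of $E_m$ are exactly the
submodules whose initial module contains $A^n$. The second ingredient describes
the fixed components.

\begin{proposition}\label{prop:flag}
For admissible $\bn$, the variety $\Fl_G(\bn;n)$ is a nonempty iterated
Grassmannian bundle over a point, with fibers
$\mathrm{Gr}(n_d-n_{d-a},\,n_{d+b}-n_{d-a})$ for $d\in G$. Moreover,
\begin{equation}\label{eq:product}
 \prod_{d\in G}\qbinom{n_{d+b}-n_{d-a}}{n_d-n_{d-a}}_q=\qbinom{n}{\bn}_{q;G}.
\end{equation}
\end{proposition}

\section{A geometric series and proof of Proposition~\ref{prop:comm}}

\begin{proof}[Proof of Proposition~\ref{prop:comm}]
Let $p$ be the operator of degree $0$ that fixes $T^d\be_i$ if $a\mid d$ and
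kills it otherwise. Then $p(M)=A^n$. The operator $z=(1-p)y$ has degree $b$. It
satisfies $z^a=0$, because for any integer $d$ one of $d+b,d+2b,\dots,d+ab$ is
divisible by $a$. Put
\begin{equation}\label{eq:theta}
 \theta=\sum_{j=0}^{a-1}z^j\,\psi\,y^{-j-1}.
\end{equation}
This has degree $r$, and $\theta y-z\theta=\psi$ by telescoping. Therefore
$\theta y-y\theta-\psi=-py\theta$, which sends $M$ into $p(M)=A^n$.
\end{proof}

Formula \eqref{eq:theta} is the classical series solution of Sylvester's
equation; see \cite{BR}.

\section{Gap flag varieties and proof of Proposition~\ref{prop:flag}}
\label{sec:flag}

\begin{proof}[Proof of Proposition~\ref{prop:flag}]
Set $V_d=0$ for $d<0$ and $V_d=\k^n$ for $d\in\Gamma$. The inclusions defining
$\Fl_G(\bn;n)$ are then equivalent to
\begin{equation}\label{eq:incl}
 V_d\subseteq V_{d+a}\quad\text{and}\quad V_d\subseteq V_{d+b}\qquad(d\in\Z).
\end{equation}
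List the gaps $jb-ia$ by decreasing $j$, and for equal $j$ by increasing value.
Choose the subspaces in this order, imposing each inclusion in \eqref{eq:incl}
as soon as both of its terms are known.

When we reach $d$, each of $d-a$, $d-a+b$ and $d+b$ is an earlier gap or is not
a gap. So the chain $V_{d-a}\subseteq V_{d-a+b}\subseteq V_{d+b}$ is already in
place. On the other hand, $d+a$ is a later gap or lies in $\Gamma$, and $d-b$ is
a later gap or is negative. The only conditions on $V_d$ are thus
$V_{d-a}\subseteq V_d\subseteq V_{d+b}$ and $\dim V_d=n_d$. Its choices form the
Grassmannian bundle of $(n_d-n_{d-a})$-planes in the vector bundle
$V_{d+b}/V_{d-a}$, which is nonempty by admissibility.

For \eqref{eq:product}, put $\rho_e=(q)_{n_e-n_{e-a-b}}/(q)_{n_e-n_{e-b}}$.
After cancelling the factors $(q)_{n_d-n_{d-a}}$, we must show that
\[
 \prod_{e\in G+b}\rho_e=\frac{(q)_n}{(q)_{n-n_f}}\prod_{e\in G}\rho_e .
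\]
If $e\in G\setminus(G+b)$, then $e-b<0$ and $\rho_e=1$. By \eqref{eq:gaps}, the
elements of $(G+b)\setminus G$ are the numbers $d+b$, where $d$ runs over the
positive terms of $f,f-a,f-2a,\dots$. For these,
$\rho_{d+b}=(q)_{n-n_{d-a}}/(q)_{n-n_d}$, and the product telescopes to
$(q)_n/(q)_{n-n_f}$.
\end{proof}

\section{Strata of the extension fiber and proof of Theorem~\ref{thm:bb}}

\subsection{Initial modules}
Fix either grading. For an $A$-submodule $L\subseteq M$ of codimension $m$, let
$\init_d(L)$ be the projection of $L\cap M_{\geq d}$ to $M_d$. The
\defn{initial module} $\init(L)=\prod_d\init_d(L)$ is again an $A$-submodule of
codimension $m$, and it is an $R$-module if $L$ is. We call $L$ \defn{graded} if
$L=\init(L)$, and we call $\nu=(\dim\init_d(L))_d$ the \defn{type} of $L$. For
$L\in\Quot_m$, Nakayama's lemma gives
\begin{equation}\label{eq:nak}
 L\in E_m\iff L+TM=M\iff\init(L)\supseteq\k^n\iff\init(L)\supseteq A^n .
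\end{equation}
In particular, $E_m$ is open in $\Quot_m$ and is preserved by $\init$.

For a type $\nu$ that occurs in $E_m$, let $X_\nu\subseteq E_m$ be the set of
points of type $\nu$, and let $F_\nu\subseteq X_\nu$ be the set of graded ones.
The $X_\nu$ are the common level sets of the functions
$L\mapsto\dim\,(L\cap M_{\geq d})/x^mM$ for $0\leq d\leq am$. By \ref{F2} they
form a filtrable partition of $E_m$. By \ref{F1}, $\init$ is a morphism on
$X_\nu$, and it retracts $X_\nu$ onto the closed subvariety $F_\nu$.

\subsection{The fibers of the initial map}

\begin{proposition}\label{prop:bundle}
For either grading, $\init\colon X_\nu\to F_\nu$ is an affine bundle of rank
$\sum_{0<r\leq b}h_r$, where
\[
 h_r=\sum_d(\nu_d-\nu_{d-a})(\dim M_{d+r}-\nu_{d+r}).
\]
\end{proposition}

\begin{proof}
Let $V=\prod_dV_d$ vary in a small open neighborhood $S$ of a given point of
$F_\nu$. Choose complements
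\[
 V_d=xV_{d-a}\oplus U_d,\qquad M_d=V_d\oplus W_d,
\]
with bases that depend regularly on $V\in S$. Only finitely many of them are
nonzero. Put
\[
 U=\bigoplus_dU_d,\qquad W=\bigoplus_dW_d,\qquad
 H_r=\bigoplus_d\Hom_\k(U_d,W_{d+r}),\qquad H=\bigoplus_{r>0}H_r .
\]
The bases identify $H_r$ with a fixed coordinate space of dimension $h_r$.

The $A$-module $V$ is free and $U\simeq V/xV$. So a basis of $U$ is an $A$-basis
of $V$ and a $\k(\!(x)\!)$-basis of $\cM$, and
$\cM_d=\bigoplus_{j\in\Z}x^jU_{d-ja}$. Each element of $H_r$ therefore extends
uniquely to an operator of degree $r$, whose matrix entries are regular
functions on $S\times H_r$. We denote the extension by the same letter. In the
other direction, for an $A$-linear map $\xi\colon M\to M$, let
$\overline\xi\colon U\to W$ be its restriction to $U$ followed by the projection
along $V$. Since $U$ generates $V$,
\begin{equation}\label{eq:bar}
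 \xi(V)\subseteq V\iff\overline\xi=0 .
\end{equation}

\smallskip\noindent\emph{Step 1: $\phi\mapsto L_\phi=(1+\phi)V$ is a bijection
from $H$ to the set of $A$-submodules with initial module $V$.}
Since $\phi$ raises degrees, $1+\phi$ is an $A$-linear automorphism of $M$, with
inverse $\sum_{j\geq0}(-\phi)^j$, and it leaves lowest terms unchanged. Hence
$\init(L_\phi)=V$.

Conversely, suppose that $\init(L)=V$. The lowest term of a nonzero element of
$W$ is not in $V$. So $L\cap W=0$, and $M=L\oplus W$ by counting dimensions.
Thus there is a unique linear map $\phi\colon U\to W$ with $u+\phi(u)\in L$ for
all $u\in U$. If $u\in U_d$, then $\phi(u)$ has no term of degree at most $d$,
for otherwise the lowest term of $u+\phi(u)$ would lie outside $V$. Therefore
$\phi\in H$. Now $L_\phi\subseteq L$, and equality holds because both have
codimension $m$.

Both directions are algebraic as $V$ varies in $S$: the module $L_\phi$ is an
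image as in \ref{F1}, and $-\phi(u)$ is the projection of $u$ to $W$ along $L$.

\smallskip\noindent\emph{Step 2: the equations.}
The module $L_\phi$ lies in $X_\nu$ if and only if $yL_\phi\subseteq L_\phi$,
that is, if and only if $V$ is preserved by
\[
 (1+\phi)^{-1}y(1+\phi)=y-\xi,\qquad\text{where }
 \xi=\sum_{j\geq0}(-\phi)^j(\phi y-y\phi).
\]
As $yV\subseteq V$, this is the condition $\overline\xi=0$. Write
$\phi=\sum_{r>0}\phi_r$ with $\phi_r\in H_r$. Every component of $\overline\xi$
has degree greater than $b$, and the component in $H_{r+b}$ gives the equation
\begin{equation}\label{eq:system}
 D_r\phi_r+P_r=0\qquad(r>0),
\end{equation}
where $D_r\colon H_r\to H_{r+b}$ is the linear map
$\phi_r\mapsto\overline{\phi_ry-y\phi_r}$, and $P_r$ collects the terms with
$j\geq1$. Each of those terms has at least two factors $\phi_s$, whose degrees
add up to $r$. So $P_r$ is a polynomial in the $\phi_s$ with $s<r$. The
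coefficients of $D_r$ and $P_r$ are regular on $S$.

\smallskip\noindent\emph{Step 3: $D_r$ is surjective.}
Given $\psi\in H_{r+b}$, take $\theta$ from Proposition~\ref{prop:comm} and put
$\phi_r=\overline\theta\in H_r$. By \eqref{eq:bar}, the operator $\theta-\phi_r$
preserves $V$, and hence so does its commutator with $y$. Therefore
\[
 D_r\phi_r=\overline{\theta y-y\theta}=\psi,
\]
where the last equality holds because $A^n\subseteq V$, by \eqref{eq:nak}.

\smallskip\noindent\emph{Step 4: elimination.}
Split the coordinates of $H_r$ into two groups, $H_r=H_r'\oplus H_r''$, so that
$D_r\colon H_r''\to H_{r+b}$ is invertible at the given point. Only finitely
many $H_r$ are nonzero, so after shrinking $S$ these maps are invertible
everywhere on $S$. Then \eqref{eq:system} reads
\[
 \phi_r''=-(D_r|_{H_r''})^{-1}(D_r\phi_r'+P_r).
\]
By induction on $r$, its solution set is the graph of a morphism
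$S\times\bigoplus_{r>0}H_r'\to\bigoplus_{r>0}H_r''$. Hence the preimage of $S$
in $X_\nu$ is isomorphic to $S\times\bigoplus_{r>0}H_r'$ over $S$. The fiber has
dimension $\sum_{r>0}(h_r-h_{r+b})=\sum_{0<r\leq b}h_r$.
\end{proof}

\begin{example}
Take $(a,b)=(3,5)$, $n=1$ and $V=R$. Then $U$ is spanned by $1,T^5,T^{10}$ and
$W$ by $T,T^2,T^4,T^7$. The lattice $L_\phi$ has an $A$-basis
\[
 1+\alpha_1T+\alpha_2T^2+\alpha_4T^4+\alpha_7T^7,\qquad T^5+\beta T^7,\qquad T^{10}.
\]
The system \eqref{eq:system} is the single equation
$\beta-\alpha_2+\alpha_1^2=0$, so the stratum is $\mathbb A^4$.
\end{example}

\subsection{Specializing the grading}

\begin{corollary}\label{cor:cells}
The strata for the fine grading form a filtrable affine paving of $E_m$. Each of
them is $\Gm$-stable, and its fixed locus is an affine space.
\end{corollary}

\begin{proof}
In the fine grading each $M_d$ has dimension at most one. So $F_\nu$ is a single
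$\k$-point $V$, generated by monomials, and $X_\nu$ is an affine space. In the
proof above, $U$ and $W$ are also spanned by monomials. Hence
$\sigma_\lambda L_\phi=L_{\sigma_\lambda\phi\sigma_\lambda^{-1}}$, and $\Gm$
multiplies each matrix entry of $\phi\colon U\to W$ by a power of $\lambda$. By
Step~4, a subset of these entries is a coordinate system on $X_\nu$. The fixed
locus is a coordinate subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bb}]
Use the coarse grading. If $v\in M$ has lowest term of degree $d$, then
$\lambda^{-d}\sigma_\lambda v$ tends to that term as $\lambda\to0$. Applying
this to a basis of $L/x^mM$ adapted to the filtration by degree gives
$\lim_{\lambda\to0}\sigma_\lambda L=\init(L)$. In particular, the fixed points
are the graded modules.

Identify $M_d=T^d\k^n$ with $\k^n$ for $d\geq0$. By \eqref{eq:nak}, a graded
point of $E_m$ is a family of subspaces $V_d\subseteq\k^n$ of total codimension
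$m$ that satisfies \eqref{eq:incl} and has $V_d=\k^n$ for $d\in\Gamma$. Its type
is therefore an admissible vector $\bn$ with $n\delta-|\bn|=m$, and the graded
points of this type form the variety $\Fl_G(\bn;n)$. By
Proposition~\ref{prop:flag}, these finitely many varieties are nonempty,
connected and projective, so they are the connected components of the fixed
locus. This proves (a), and (b) except for the paving.

For integers $d$, the space $M_{\geq d}$ is the same in the two gradings. So
$X_\bn$ is a union of fine strata, and by Corollary~\ref{cor:cells} their fixed
loci pave $F_\bn$.

Part (c) is Proposition~\ref{prop:bundle}. Indeed, for integers $r\geq0$ we now
have
\begin{equation}\label{eq:h}
 h_r=\sum_{d\geq0}(n_d-n_{d-a})(n-n_{d+r})
    =\sum_{e\in G}(n_{e-r}-n_{e-r-a})(n-n_e),
\end{equation}
so $h_1+\dots+h_b=B(\bn;n)$ by the definition of $K$.
\end{proof}

\subsection{Dimensions and motives}

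\begin{lemma}\label{lem:dim}
We have $B(\bn;n)+\dim F_\bn=n^2\delta-\dinv(\bn)$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:flag} and \eqref{eq:h} give
$\dim F_\bn=\sum_{d\in G}(n_d-n_{d-a})(n_{d+b}-n_d)=h_0-h_b$. Hence
\begin{equation}\label{eq:dim}
 B(\bn;n)+\dim F_\bn=h_0+\dots+h_{b-1}
 =\sum_{d\geq0,\ e\in G}K(e-d)\,n_d(n-n_e).
\end{equation}
By \eqref{eq:gaps}, $\chi(s)=\one_\Gamma(s)-\one_\Gamma(s-a)$ is the indicator
function of $\{0,b,\dots,(a-1)b\}$. So $\sum_{r=0}^{b-1}\chi(s-r)=1$ whenever
$0\leq s<ab$. Taking $s=e$ and $s=d+a+b-1$ respectively, we obtain
\begin{align*}
 \sum_{d\in\Gamma}K(e-d)&=\sum_{r=0}^{b-1}\chi(e-r)=1&&(e\in G),\\
 \sum_{e\in G}K(e-d)&=\sum_{r=0}^{b-1}\bigl(\one_G(d+r)-\one_G(d+r+a)\bigr)
 =\sum_{r=0}^{b-1}\chi(d+r+a)=1&&(d\in G).
\end{align*}
Thus the terms of \eqref{eq:dim} with $d\in\Gamma$ add up to
$n^2\delta-n|\bn|$, and those with $d\in G$ add up to $n|\bn|-\dinv(\bn)$.
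\end{proof}

By Theorem~\ref{thm:bb}, the class of $X_\bn$ is the value at $q=\L$ of the
polynomial
\[
 q^{B(\bn;n)}\qbinom{n}{\bn}_{q;G}
 =q^{n^2\delta-\dinv(\bn)}\qbinom{n}{\bn}_{q^{-1};G}.
\]
The equality follows from \eqref{eq:product}, the symmetry
$\qbinom{u}{v}_q=q^{v(u-v)}\qbinom{u}{v}_{q^{-1}}$, and Lemma~\ref{lem:dim}.
Summing over $\bn$ with weight $t^{n\delta-|\bn|}$ yields
\begin{equation}\label{eq:E}
 \sum_{m\geq0}[E_m]\,t^m=\L^{n^2\delta}\,t^{n\delta}\,N_{a,b;n}(\L^{-1},t^{-1}).
\end{equation}

\section{Hermite normal form and proof of Theorems~\ref{thm:paving}
and~\ref{thm:motive}}\label{sec:quot}

For $\mu\in\N^n$, let $I_\mu$ be the set of upper triangular $n\times n$
matrices $\iota$ in which $\iota_{ii}=T^{\mu_i}$ and, for $i<j$, the entry
$\iota_{ij}$ is a polynomial in $T$ of degree less than $\mu_i$. This is an
affine space of dimension $\sum_i(n-i)\mu_i$. By column reduction over $\tR$
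(Hermite normal form), every $\tR$-submodule of finite codimension in $M$ equals
$\iota M$ for a unique $\mu$ and a unique $\iota\in I_\mu$. It has codimension
$|\mu|=\sum_i\mu_i$, and the span $C_\mu$ of the $T^s\be_i$ with
$0\leq s<\mu_i$ is a complement to it.

\begin{lemma}\label{lem:hermite}
The sets $Q_\mu=\{L\in\Quot_m:\tR L=\iota M\text{ for some }\iota\in I_\mu\}$,
for $|\mu|\leq m$, form a filtrable partition of $\Quot_m$, and
$Q_\mu\simeq I_\mu\times E_{m-|\mu|}$.
\end{lemma}

\begin{proof}
We have $\tR L=L+TL+\dots+T^{a-1}L$. Hence for $0\leq j<n$ the function
\[
 L\longmapsto\dim M/(\tR L+\tR\be_1+\dots+\tR\be_j)
\]
is upper semicontinuous. Its value on $Q_\mu$ is $\mu_{j+1}+\dots+\mu_n$, so the
first claim follows from \ref{F2}.

Since $\iota\colon M\to\iota M$ is an isomorphism of $\tR$-modules, the map
$(\iota,L')\mapsto\iota L'$ is a bijection from $I_\mu\times E_{m-|\mu|}$ to
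$Q_\mu$. It is a morphism by \ref{F1}. Its inverse is a morphism too, again by
\ref{F1}: the space $\tR L$ varies algebraically on $Q_\mu$, the $j$th column of
$\iota$ is the projection of $T^{\mu_j}\be_j$ to $\tR L$ along $C_\mu$, and $L'$
is the preimage of $L$ under $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
By Lemma~\ref{lem:hermite} and Corollary~\ref{cor:cells}, each $Q_\mu$ has a
filtrable affine paving. List these pavings one after another, in an order of
the $Q_\mu$ given by the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motive}]
By Lemma~\ref{lem:hermite}, the series $\sum_m[\Quot_m]\,t^m$ is the product of
\eqref{eq:E} and
\[
 \sum_{\mu\in\N^n}[I_\mu]\,t^{|\mu|}=\prod_{i=1}^n\frac1{1-\L^{n-i}t}.\qedhere
\]
\end{proof}

\section{Further remarks}

\begin{remark}[The role of the extension fiber]\label{rmk:fail}
Step~3 can fail when $V$ does not contain $A^n$. Take $n=2$, the coarse grading,
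and $V=\tR\be_1\oplus T^s\tR\be_2$ with $s>a+b$, and let $U$ and $W$ be spanned
by monomials. Then $H_1$ and $H_{b+1}$ both have dimension $a$. But $D_1$ kills
the $\tR$-linear map given by $\be_1\mapsto T\be_2$ and $\be_2\mapsto0$, so it
is not surjective. This is why the argument passes through $E_m$.
\end{remark}

\begin{remark}[Branches without a torus action]
Theorems~\ref{thm:paving} and~\ref{thm:motive} remain true, with the same
formula, if $R$ is replaced by $R'=\k[\![T^a,T^b+\eta]\!]$ for any
$\eta\in T^{b+1}\tR$. The initial module of an $R'$-submodule is still a graded
$R$-module, so we keep the same varieties $F_\nu$. In Step~2 the map $\xi$
acquires the extra term $-(1+\phi)^{-1}\eta(1+\phi)$. All of its components have
degree greater than $b$, and the one of degree $r+b$ involves only the $\phi_s$
with $s<r$. So only the polynomials $P_r$ change. The proofs of
Proposition~\ref{prop:bundle}, of the paving of $E_m$ and of \eqref{eq:E}, and
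the arguments of Section~\ref{sec:quot}, then apply as before.
\end{remark}

\end{document}
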